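\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\title{All infinite digraphs are majority 4-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb N}
\let\emptyset=\varnothing

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{problem}{Problem}

\begin{document}

\begin{abstract}
Digraphs of arbitrary cardinality are majority 4-choosable. This removes the countability assumption from a theorem of Anholcer, Bosek and Grytczuk. More generally, every digraph is $\frac{2}{\ell}$-majority $\ell$-choosable for $\ell\geq 3$, which is best possible for even $\ell$. For acyclic digraphs and every $k\geq 2$, the proportion $\frac1k$ takes exactly $k+1$ colours.
\end{abstract}

\maketitle

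\section{Introduction}

A vertex colouring of a digraph is a \emph{majority colouring} if no vertex has more out-neighbours of its own colour than of other colours, where infinite sets are compared by cardinality. Kreutzer, Oum, Seymour, van der Zypen and Wood \cite{KOSZW} showed that four colours suffice for finite digraphs: order the vertices, and use two colours greedily for the forward edges and two for the backward edges. In an infinite digraph, one of the two greedy procedures has nowhere to start. For undirected graphs, Shelah and Milner \cite{SM} proved that three colours suffice regardless of cardinality, while two do not. Anholcer, Bosek and Grytczuk \cite{ABG17} proposed to study the corresponding questions for infinite digraphs. The most basic of them is the following.

\begin{problem}
Is there a finite number of colours that suffices for a majority colouring of every digraph?
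\end{problem}

For countable digraphs, five colours suffice by \cite{ABG19}. Bowler, Erde and Pitz lowered this to four (see \cite{ABG24}), and Anholcer, Bosek and Grytczuk \cite{ABG24} obtained the same bound for lists: countable digraphs are \emph{majority $4$-choosable}, that is, they have a majority colouring from any assignment of lists of size four. For uncountable digraphs no finite bound seems to have been known, not even for acyclic ones.

Recently, Ouborny and Pitz \cite{OP} proved that undirected graphs of any cardinality are majority 3-choosable, by refining the induction of Shelah and Milner. We use their idea to solve the problem above.

\begin{maintheorem}\label{thm_four}
Every digraph is majority $4$-choosable.
\end{maintheorem}

Four is also the best bound known for finite digraphs. Whether three colours suffice there is a conjecture from \cite{KOSZW}, which we do not decide. Our method does, however, give sharp results for proportions other than one half.

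Digraphs have no loops or parallel edges, but may have edges in both directions between two vertices. We write $N(v)$ for the out-neighbourhood of $v$, and put $d(v)=|N(v)|$ and $d_A(v)=|N(v)\cap A|$. Let $0<\eta<1$. A vertex $v$ of finite out-degree is \emph{$\eta$-happy} with a colouring if at most $\eta\, d(v)$ of its out-neighbours share its colour. A vertex $v$ of infinite out-degree is \emph{$\eta$-happy}, or simply \emph{happy}, if $d(v)$ of its out-neighbours do not share its colour. In an \emph{$\eta$-majority colouring} all vertices are $\eta$-happy, and a digraph is \emph{$\eta$-majority $\ell$-choosable} if it has such a colouring from any lists of size $\ell$.

Gir\~ao, Kittipassorn and Popielarz \cite{GKP} and Knox and \v{S}\'amal \cite{KS} showed that finite digraphs are $\frac1k$-majority $2k$-choosable. Haslegrave \cite{H} extended this to countable digraphs at the cost of one more colour. We show that there is no such cost, in any cardinality.

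\begin{maintheorem}\label{thm_general}
For every integer $\ell\geq 3$, every digraph is $\frac2\ell$-majority $\ell$-choosable.
\end{maintheorem}

Theorem~\ref{thm_four} is the case $\ell=4$. For even $\ell$, regular tournaments on $\ell+1$ vertices show that $\frac2\ell$ cannot be lowered \cite{KS}.

Acyclic digraphs behave differently. Finite ones are $\frac1k$-majority $k$-choosable by a greedy argument, and countable ones are $\frac1k$-majority $(k+1)$-choosable \cite{H}. Bosek and Katan \cite{BK} showed that the additional colour is needed when $k=2$. We prove that it is needed for every $k$, and that uncountable digraphs need no more.

\begin{maintheorem}\label{thm_acyclic}
Let $k\geq2$ be an integer.
\begin{enumerate}[label=(\roman*)]
\item Every acyclic digraph is $\frac1k$-majority $(k+1)$-choosable.
\item Some countable acyclic digraph has no $\frac1k$-majority colouring with $k$ colours.
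\end{enumerate}
\end{maintheorem}

Ouborny and Pitz exhaust a graph by a chain of smaller, saturated sets. Their induction hypothesis allows them to forbid one colour at one prescribed vertex, so each step of the chain can help one earlier vertex of large degree. However, their countable case takes a colour from every list, as in \cite{H}, and for digraphs this would lead to five colours. We therefore separate their idea from the colouring. The result is a structural statement, which we can apply to the vertices of infinite out-degree alone.

A \emph{layering} of a digraph $D=(V,E)$ is a partition $(V_i\colon i<\sigma)$ of $V$ into countable (possibly finite) sets, indexed by an ordinal, such that $N(v)\subseteq\bigcup_{j\leq i}V_j$ for every $v\in V_i$ of finite out-degree. Put $V_{<i}=\bigcup_{j<i}V_j$. A vertex $v\in V_i$ of infinite out-degree is \emph{grounded} if $d_{V_{<i}}(v)=d(v)$.

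\begin{maintheorem}\label{thm_layering}
Let $D=(V,E)$ be a digraph and let $x\in V$. Then there are a layering of $D$ and pairwise disjoint sets $P(v)\subseteq N(v)\setminus\{x\}$, for $v\in V$, such that every vertex $v$ of infinite out-degree is grounded or satisfies $|P(v)|=d(v)$.
\end{maintheorem}

The vertex $x$ plays the role of the prescribed vertex in \cite{OP}, and is needed only for the induction. Section~\ref{sec_finite} takes care of the vertices of finite out-degree. In Section~\ref{sec_infinite} we prove Theorem~\ref{thm_layering} and deduce Theorem~\ref{thm_general}. Section~\ref{sec_acyclic} contains the proof of Theorem~\ref{thm_acyclic}.

\section{The finite out-degree case}\label{sec_finite}

The vertices of finite out-degree can be coloured while all other vertices are still undecided between two colours. This idea is due to Anholcer, Bosek and Grytczuk \cite{ABG24}, who used it for lists of size four. For finite $F$, the next lemma also follows from the results on ranked colours in \cite{ABGGPZ}. We give a direct proof by the weighting argument of \cite{GKP,KS}.

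\begin{lemma}\label{lem_robust}
Let $F$ be a set of vertices of finite out-degree in a digraph $D$. Suppose that each $v\in F$ has a list $L(v)$ of $\ell$ colours, and that each vertex $w\notin F$ has a set $L'(w)$ of at most two colours. Then there is a list-colouring $g$ of $F$ such that every $v\in F$ satisfies
\[
b_g(v):=|\{w\in N(v)\cap F\colon g(w)=g(v)\}|+|\{w\in N(v)\setminus F\colon g(v)\in L'(w)\}|\leq \tfrac{2}{\ell}\,d(v).
\]
\end{lemma}

\begin{proof}
We first treat finite $F$, by induction on $|F|$. The case $F=\emptyset$ is trivial. If $D[F]$ is not strongly connected, take a non-empty $S\subsetneq F$ that sends no edge to $F\setminus S$. Apply the induction hypothesis to $S$, with $L'(w)=\emptyset$ for $w\in F\setminus S$, to obtain $g$ on $S$. Then apply it to $F\setminus S$, with $L'(w)=\{g(w)\}$ for $w\in S$. Together, the two colourings are as required.

Now let $D[F]$ be strongly connected. There are positive reals $\pi(v)$ such that
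\[
\sum_{u\in F\colon v\in N(u)}\pi(u)=\pi(v)\,d_F(v)\quad\text{for all } v\in F.
\]
Indeed, if $|F|=1$ then both sides vanish. Otherwise, take the stationary distribution of the simple random walk on $D[F]$ and divide its value at $v$ by $d_F(v)$.

Choose a list-colouring $g$ of $F$ that minimises $\sum_{v\in F}\pi(v)b_g(v)$. Fix $v\in F$. For $c\in L(v)$, let $n(c)$ be the number of $w\in N(v)\cap F$ with $g(w)=c$ plus the number of $w\in N(v)\setminus F$ with $c\in L'(w)$, and put
\[
\varphi(c)=\pi(v)\,n(c)+\sum_{u\in F\colon v\in N(u),\ g(u)=c}\pi(u).
\]
Recolouring $v$ with $c$ changes the minimised sum by $\varphi(c)-\varphi(g(v))$. Hence $\varphi$ attains its minimum at $g(v)$, and
\[
\ell\,\pi(v)\,b_g(v)\leq\sum_{c\in L(v)}\varphi(c)\leq\pi(v)\bigl(d_F(v)+2(d(v)-d_F(v))\bigr)+\pi(v)\,d_F(v)=2\pi(v)\,d(v).
\]
This completes the finite case.

For arbitrary $F$, the inequality at $v$ involves only finitely many vertices, so it defines a closed subset of the compact space $\prod_{w\in F}L(w)$. To satisfy the inequalities on a finite set $F'\subseteq F$, choose $g(w)\in L(w)$ arbitrarily for $w\in F\setminus F'$, put $L'(w)=\{g(w)\}$ for these vertices, and apply the finite case to $F'$. By compactness, some list-colouring satisfies all the inequalities.
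\end{proof}

\section{The infinite out-degree case}\label{sec_infinite}

We prove Theorem~\ref{thm_layering} by induction on $|V|$.

\begin{proof}[Proof of Theorem~\ref{thm_layering} for countable $V$]
Take $V$ as the only layer. Enumerate, in order type at most $\omega$, all pairs $(v,n)$ where $v$ has infinite out-degree and $n\in\NN$. For each pair $(v,n)$ in turn, pick a vertex of $N(v)\setminus\{x\}$ that has not been picked before. Let $P(v)$ consist of the vertices picked for $v$.
\end{proof}

In the uncountable case, property \ref{c2} below is a form of the saturation used in \cite{SM,OP}, and the vertices $x_\alpha$ are employed as in \cite{OP}. Since no colouring has to be extended along the chain, we can do without the closure operator of these papers.

\begin{proof}[Proof of Theorem~\ref{thm_layering} for uncountable $V$]
Let $\mu=|V|$, and assume the theorem for all smaller digraphs. Write $V=\{v_\alpha\colon\alpha<\mu\}$. For $\alpha<\mu$ put $\kappa_\alpha=|\alpha|+\aleph_0$, a cardinal below $\mu$.

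G\"odel's pairing function is a bijection between ordinals and pairs of ordinals under which every infinite cardinal $\lambda$ corresponds to $\lambda\times\lambda$; see the proof of \cite[Theorem~3.5]{J}. Applying it twice, we obtain a bijection $\Gamma\colon\mu\to\mu\times\mu\times\mu$ that maps $\lambda$ onto $\lambda\times\lambda\times\lambda$ for every infinite cardinal $\lambda\leq\mu$.

We shall define an increasing sequence $(A_\alpha\colon\alpha\leq\mu)$ of subsets of $V$ and, for $\alpha<\mu$, a vertex $x_\alpha$ in $B_\alpha:=A_{\alpha+1}\setminus A_\alpha$ and a surjection $e_\alpha\colon\kappa_\alpha\to B_\alpha$. Say that an ordinal $\beta<\mu$ with $\Gamma(\beta)=(\alpha,\xi,\zeta)$ \emph{serves} a vertex $y$ if
\[
\alpha<\beta,\qquad \xi<\kappa_\alpha,\qquad y=e_\alpha(\xi)\qquad\text{and}\qquad d(y)>\kappa_\beta.
\]
Thus $\beta$ serves at most one vertex, which is determined before step $\beta$, and $0$ serves none. We require that
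\begin{enumerate}[label=$(\arabic*)$]
\item\label{c1} $A_0=\emptyset$, $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$ for limits $\alpha$, and $A_\mu=V$;
\item\label{c2} $|A_{\alpha+1}|\leq\kappa_\alpha$, and $N(v)\subseteq A_{\alpha+1}$ for every $v\in A_{\alpha+1}$ with $d(v)\leq\kappa_\alpha$;
\item\label{c3} $x_0=x$, and $x_\beta\in N(y)$ whenever $\beta$ serves $y$.
\end{enumerate}

\begin{proof}[Construction for \ref{c1}--\ref{c3}]
\renewcommand{\qedsymbol}{$\Diamond$}
Suppose that $A_\beta$ has been defined, where $\beta<\mu$. By \ref{c1} and \ref{c2} we have $|A_\beta|\leq\kappa_\beta$. If $\beta$ serves $y$, then $d(y)>\kappa_\beta$, so we can choose $x_\beta\in N(y)\setminus A_\beta$. Otherwise let $x_\beta$ be any vertex outside $A_\beta$, taking $x_0=x$.

Starting from $A_\beta\cup\{x_\beta,v_\beta\}$, repeat the following $\omega$ times: add $N(v)$ for every vertex $v$ of the current set with $d(v)\leq\kappa_\beta$. The resulting set $A_{\beta+1}$ satisfies \ref{c2}. As $B_\beta$ is non-empty and has size at most $\kappa_\beta$, we can choose $e_\beta$. Finally, $A_\mu=V$ because $v_\beta\in A_{\beta+1}$ for all $\beta$.
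\end{proof}

The sets $B_\alpha$ partition $V$. Call $v\in B_\alpha$ \emph{large} if $d(v)>\kappa_\alpha$.
\begin{enumerate}[label=$(\arabic*)$,resume]
\item\label{c4} \emph{Every large vertex $v$ is served by $d(v)$ many ordinals.}
\end{enumerate}

\begin{proof}[Proof of \ref{c4}]
\renewcommand{\qedsymbol}{$\Diamond$}
Let $v=e_\alpha(\xi)$ and $\lambda=d(v)$. Since $\kappa_\alpha<\lambda\leq\mu$, the cardinal $\lambda$ is uncountable and $\alpha,\xi<\lambda$. The ordinals $\beta=\Gamma^{-1}(\alpha,\xi,\zeta)$ with $\zeta<\lambda$ are distinct and lie below $\lambda$, so they satisfy $\kappa_\beta<\lambda$. At most $\kappa_\alpha$ of them satisfy $\beta\leq\alpha$, and all the others serve $v$.
\end{proof}

For each $\alpha<\mu$, apply the induction hypothesis to $D[B_\alpha]$ and $x_\alpha$. This yields a layering of $D[B_\alpha]$ and pairwise disjoint sets $P_\alpha(v)\subseteq (N(v)\cap B_\alpha)\setminus\{x_\alpha\}$ for $v\in B_\alpha$. Concatenate these layerings in increasing order of $\alpha$, and for $v\in B_\alpha$ put
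\[
P(v)=\begin{cases}\{x_\beta\colon\beta\text{ serves }v\}&\text{if $v$ is large,}\\ P_\alpha(v)&\text{otherwise.}\end{cases}
\]
The vertices $x_\beta$ are distinct and lie in none of the sets $P_\alpha(v)$. Hence the sets $P(v)$ are pairwise disjoint and avoid $x=x_0$. By \ref{c3} we also have $P(v)\subseteq N(v)$.

Now let $v\in B_\alpha$. If $v$ is large, then $|P(v)|=d(v)$ by \ref{c4}. Otherwise $N(v)\subseteq A_\alpha\cup B_\alpha$ by \ref{c2}, and there are two cases.

\textbf{Case 1} \textit{$d(v)$ is finite.} The out-neighbours of $v$ in $A_\alpha$ lie in earlier layers. Those in $B_\alpha$ lie in the layer of $v$ or earlier, by the induction hypothesis. So the concatenation is a layering of $D$.

\textbf{Case 2} \textit{$d(v)$ is infinite.} If $d_{A_\alpha}(v)=d(v)$, then $v$ is grounded. If not, then $d_{B_\alpha}(v)=d(v)$. By the induction hypothesis, either $v$ is grounded in $D[B_\alpha]$, and hence in $D$, or $|P(v)|=|P_\alpha(v)|=d(v)$.
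\end{proof}

The countable results in \cite{ABG24,H} rest on a lemma that passes to sublists, and Haslegrave pointed out that this lemma fails for uncountable families of sets. Theorem~\ref{thm_layering} restores it for all vertices that are not grounded.

\begin{lemma}\label{lem_sublists}
Suppose that each vertex $v$ of a digraph $D$ has a list $L(v)$ of $k+1$ colours. Then there are a layering of $D$ and $k$-element sublists $L'(v)\subseteq L(v)$ such that, in every colouring from these sublists, all vertices of infinite out-degree that are not grounded are happy.
\end{lemma}

\begin{proof}
We may assume that $D$ is non-empty, and apply Theorem~\ref{thm_layering}. For each vertex $v$ of infinite out-degree that is not grounded, split $P(v)$ into sets $P(v,c)$ of size $d(v)$, one for each $c\in L(v)$. Every vertex $w$ lies in at most one of all these sets. So we can choose $k$-element sublists with $c\notin L'(w)$ whenever $w\in P(v,c)$. If $v$ now receives the colour $c$, then no vertex of $P(v,c)$ does.
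\end{proof}

For grounded vertices, two available colours are enough.

\begin{lemma}\label{lem_two}
Let $v$ be a vertex of infinite out-degree, and suppose that $d(v)$ of its out-neighbours are already coloured. Then of any two colours, at least one makes $v$ happy, however the remaining vertices are coloured.
\end{lemma}

\begin{proof}
Each coloured out-neighbour avoids one of the two colours, so one of the two is avoided $d(v)$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Let lists of size $\ell$ be given. Write $F$ and $I$ for the sets of vertices of finite and of infinite out-degree. Keep three colours from the list of each vertex in $I$, and apply Lemma~\ref{lem_sublists} to $D[I]$ with $k=2$. This gives a layering $(I_i\colon i<\sigma)$ of $D[I]$ and two-element sublists $L'(v)$ for $v\in I$. By Lemma~\ref{lem_robust}, we can colour $F$ from its lists so that all vertices of $F$ are $\frac2\ell$-happy, no matter how $I$ is coloured from the sublists.

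We colour $I$ from the sublists by recursion on the layers. Let $v\in I_i$, and suppose that $F\cup I_{<i}$ has been coloured. If $v$ has $d(v)$ out-neighbours in $F\cup I_{<i}$, then Lemma~\ref{lem_two} provides a colour in $L'(v)$ that makes $v$ happy. Otherwise $d_I(v)=d(v)$ and $v$ is not grounded in $D[I]$. In this case we give $v$ either colour of $L'(v)$. By Lemma~\ref{lem_sublists}, it will be happy in $D[I]$, and hence in $D$.
\end{proof}

\section{The acyclic case}\label{sec_acyclic}

For the upper bound, we apply Lemma~\ref{lem_sublists} to the whole digraph.

\begin{proof}[Proof of Theorem~\ref{thm_acyclic}(i)]
Given lists of size $k+1$, take a layering $(V_i\colon i<\sigma)$ and sublists $L'(v)$ as in Lemma~\ref{lem_sublists}. We colour from the sublists by recursion on the layers. Suppose that $V_{<i}$ has been coloured. Colour the grounded vertices of $V_i$ by Lemma~\ref{lem_two}, and its other vertices of infinite out-degree arbitrarily. All of these will be happy.

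Let $F$ be the set of remaining vertices of $V_i$. Their out-neighbourhoods are finite subsets of $V_{<i}\cup V_i$. Given a finite set $F'\subseteq F$, colour $F\setminus F'$ arbitrarily, and order $F'$ so that every vertex comes after its out-neighbours in $F'$. In this order, give each $v\in F'$ a colour from $L'(v)$ that is least frequent on $N(v)$. Then all vertices of $F'$ are $\frac1k$-happy. By compactness, some colouring of $F$ makes all its vertices $\frac1k$-happy.
\end{proof}

The lower bound, like the example in \cite{BK}, is a form of Yablo's paradox \cite{Y}. We take vertices $v_1,v_2,\dots$ and force almost all out-neighbours of $v_n$ to have a colour that is read off from the later vertices. For $k=2$ this can be the least colour among $v_{n+1},v_{n+2},\dots$. For general $k$ we minimise a finer invariant, which also depends on the colours of auxiliary vertices.

Fix $k\geq2$ and write $[k]=\{1,\dots,k\}$. We shall use the following property of $\frac1k$-majority colourings throughout.
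\begin{enumerate}[label=$(*)$]
\item\label{star} A vertex with at most $k-1$ out-neighbours shares its colour with none of them, and a vertex with at most $2k-1$ out-neighbours shares it with at most one.
\end{enumerate}

Let $T$ be the digraph on $t_1,\dots,t_k$ with $N(t_j)=\{t_1,\dots,t_{j-1}\}$. Consider a countable digraph in which all out-degrees are finite and which contains $T$ with these out-neighbourhoods. Its \emph{completion} is built in $\omega$ rounds: in each round, for every non-empty finite set $X$ of vertices present so far, we add a new vertex with out-neighbourhood $X$. Digraphs that arise in this way are called \emph{rich}. A rich digraph is countable, and each non-empty finite set of its vertices is the out-neighbourhood of infinitely many vertices.

For a rich digraph $G$, let $\Omega(G)$ be the set of all $\frac1k$-majority colourings $g\colon V(G)\to[k]$ with $g(t_j)=j$ for every $j$. This is a closed subset of $[k]^{V(G)}$, and hence a compact metrisable space. For $g,h\in\Omega(G)$ put
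\[
R(g,h)=\{(g(u),h(u))\colon u\in V(G)\}\subseteq[k]\times[k].
\]

\begin{lemma}\label{lem_relation}
Let $G$ be rich and $f,g,h\in\Omega(G)$. Then
\begin{enumerate}[label=(\roman*)]
\item $R(g,h)$ is an equivalence relation on $[k]$, so in particular $R(g,h)=R(h,g)$, and
\item $R(g,h)\subseteq R(g,f)\cup R(f,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of $T$ show that all these relations are reflexive. Suppose that $(g(u),h(u))=(a,b)$ with $a\neq b$. Take a vertex $w$ with out-neighbourhood $\{u\}\cup\{t_j\colon j\neq a,b\}$. By \ref{star} we have $(g(w),h(w))=(b,a)$, which proves symmetry. Moreover $f(w)\in\{a,b\}$, so $(b,a)$ lies in $R(g,f)$ or in $R(f,h)$. This proves (ii).

For transitivity, let $a,b,c$ be distinct, with $(g(u),h(u))=(a,b)$ and $(g(u'),h(u'))=(b,c)$. By \ref{star}, a vertex with out-neighbourhood $\{u,u'\}\cup\{t_j\colon j\neq a,b,c\}$ has colour $c$ under $g$ and colour $a$ under $h$. By symmetry, $(a,c)\in R(g,h)$.
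\end{proof}

The next lemma says which colours can be forced on an infinite set of vertices. Its proof uses the interpolation argument of Baker and Pixley \cite{BP} for majority operations.

\begin{lemma}[Interpolation lemma]\label{lem_interpolation}
Let $G$ be rich and let $W\colon\Omega(G)\to[k]$. Suppose that each set $W^{-1}(a)$ is a countable union of compact sets, and that $(W(g),W(h))\in R(g,h)$ for all $g,h\in\Omega(G)$. Then there is an infinite set $X\subseteq V(G)$ such that every $g\in\Omega(G)$ gives the colour $W(g)$ to all but finitely many vertices of $X$.
\end{lemma}

\begin{proof}
Call $u'$ a \emph{copy} of $u$ if $g(u')=g(u)$ for all $g\in\Omega(G)$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{d1} \emph{Every vertex $u$ has infinitely many copies.}
\end{enumerate}

\begin{proof}[Proof of \ref{d1}]
\renewcommand{\qedsymbol}{$\Diamond$}
Put $w_1=u$, and for $j=2,\dots,k$ choose $w_j$ with out-neighbourhood $\{w_1,\dots,w_{j-1}\}$. By \ref{star}, these $k$ vertices always have distinct colours, and every vertex with out-neighbourhood $\{w_2,\dots,w_k\}$ is a copy of $u$.
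\end{proof}

\begin{enumerate}[label=$(\arabic*)$,resume]
\item\label{d2} \emph{For any vertices $u_1,u_2,u_3$ there is a vertex $z$ such that, whenever $g\in\Omega(G)$ gives a colour $a$ to at least two of them, we have $g(z)=a$.}
\end{enumerate}

\begin{proof}[Proof of \ref{d2}]
\renewcommand{\qedsymbol}{$\Diamond$}
If two of the $u_i$ coincide, let $z$ be that vertex. Otherwise, for $j=1,\dots,k-1$ choose a vertex $y_j$ with out-neighbourhood
\[
\{u_1,u_2,u_3,y_1,y_1',\dots,y_{j-1},y_{j-1}'\}
\]
and a copy $y_j'$ of $y_j$, keeping all these vertices distinct. Then $d(y_j)=2j+1\leq 2k-1$. So by \ref{star}, the colour $g(y_j)$ differs from $a$ and from $g(y_1),\dots,g(y_{j-1})$. Hence a vertex $z$ with out-neighbourhood $\{y_1,\dots,y_{k-1}\}$ has $g(z)=a$.
\end{proof}

\begin{enumerate}[label=$(\arabic*)$,resume]
\item\label{d3} \emph{If $K\subseteq\Omega(G)$ is compact and $W$ restricted to $K$ is continuous, then some vertex $z$ satisfies $g(z)=W(g)$ for all $g\in K$.}
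\end{enumerate}

\begin{proof}[Proof of \ref{d3}]
\renewcommand{\qedsymbol}{$\Diamond$}
The sets $O_u=\{g\in K\colon g(u)=W(g)\}$ are open in $K$, and by assumption the sets $O_u\times O_u$ cover $K\times K$. Let $U$ be a finite set of vertices $u$ for which they still do. Partition $K$ into finitely many \emph{cells} according to membership in the sets $O_u$ with $u\in U$. Then any one or two cells lie in a common $O_u$.

We show by induction on $r$ that any $r$ cells lie in a common $O_z$, where $z\in V(G)$. Given cells $C_1,\dots,C_r$ with $r\geq3$, choose for $i=1,2,3$ a vertex $u_i$ such that $O_{u_i}$ includes all of them except possibly $C_i$. Each of the $r$ cells lies in at least two of the sets $O_{u_i}$, so the vertex $z$ from \ref{d2} is as required. Taking all cells gives $O_z=K$.
\end{proof}

Write each $W^{-1}(a)$ as an increasing union of compact sets $K^a_m$, $m\in\NN$. Then $W$ is continuous on the compact set $K_m=\bigcup_{a\in[k]}K_m^a$. Let $z_m$ be a vertex for $K_m$ as in \ref{d3}. By \ref{d1} we may choose the $z_m$ distinct. Every $g\in\Omega(G)$ lies in $K_m$ for all large $m$, so $X=\{z_m\colon m\in\NN\}$ has the stated property.
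\end{proof}

We now construct the finer invariant. Its definition was suggested by the MinMax algorithms of Charron-Bost and Moran \cite{CM} for stabilizing consensus. Let $H$ be the completion of the digraph that consists of $T$ and one isolated vertex $v$.

\begin{lemma}\label{lem_trace}
There is a map $\tau$ from $\Omega(H)$ to a finite linearly ordered set such that
\begin{enumerate}[label=(\roman*)]
\item $\{g\in\Omega(H)\colon\tau(g)\leq\rho\}$ is open for every $\rho$, and
\item if $\tau(g)\leq\tau(f)\leq\tau(h)$, then $(g(v),f(v))\in R(g,h)$.
\end{enumerate}
In particular, $\tau(g)$ determines $g(v)$.
\end{lemma}

\begin{proof}
The last assertion is (ii) with $h=g$. For $S\subseteq[k]$ with $|S|\geq2$ and $g,h\in\Omega(H)$, write $g\equiv_S h$ if $S\times S\not\subseteq R(g,h)$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{e1} \emph{$\equiv_S$ is an equivalence relation, and is closed in $\Omega(H)\times\Omega(H)$.}
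\end{enumerate}

\begin{proof}[Proof of \ref{e1}]
\renewcommand{\qedsymbol}{$\Diamond$}
Reflexivity and symmetry are clear. For transitivity, suppose that $g\equiv_S f$ and $S\times S\subseteq R(g,h)$. Then $S$ meets at least two classes of $R(g,f)$. By Lemma~\ref{lem_relation}(ii), any two elements of $S$ from different classes are related in $R(f,h)$. As $R(f,h)$ is an equivalence relation, it follows that $S\times S\subseteq R(f,h)$, that is, $f\not\equiv_S h$.

Finally, $\equiv_S$ is the union of the finitely many closed sets $\{(g,h)\colon(a,b)\notin R(g,h)\}$ with $a,b\in S$.
\end{proof}

For $|S|\geq2$ define
\[
\Phi(S,g)=S\cap\{h(v)\colon h\in\Omega(H),\ h\equiv_S g\},
\]
and for $|S|=1$ put $\Phi(S,g)=S$. If $g(v)\in S$, then $g(v)\in\Phi(S,g)$.
\begin{enumerate}[label=$(\arabic*)$,resume]
\item\label{e2} \emph{If $|S|\geq2$, then $\Phi(S,g)\neq S$.}
\end{enumerate}

\begin{proof}[Proof of \ref{e2}]
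\renewcommand{\qedsymbol}{$\Diamond$}
Suppose that for each $b\in S$ there is $h_b\equiv_S g$ with $h_b(v)=b$. Fix $a\in S$, and let $C_b$ be the class of $a$ in $R(h_a,h_b)$. The vertex $v$ shows that $b\in C_b$.

We claim that the sets $C_b$ form a chain. Otherwise there are $p\in C_b\setminus C_c$ and $q\in C_c\setminus C_b$. Each of $(a,p)$ and $(a,q)$ lies in exactly one of $R(h_a,h_b)$ and $R(h_a,h_c)$, so both lie in $R(h_b,h_c)$ by Lemma~\ref{lem_relation}(ii). Thus
\[
(p,q)\in R(h_b,h_c)\subseteq R(h_a,h_b)\cup R(h_a,h_c).
\]
This gives $q\in C_b$ or $p\in C_c$, a contradiction.

Hence the largest $C_b$ includes $S$. But then $h_a\not\equiv_S h_b$, contrary to \ref{e1}.
\end{proof}

Given $g\in\Omega(H)$, put $S_0=[k]$ and $S_{i+1}=\Phi(S_i,g)$, and let $\tau(g)=(S_0,\dots,S_{k-1})$. All entries contain $g(v)$, and $S_{k-1}=\{g(v)\}$ by \ref{e2}. Fix a linear order of the subsets of $[k]$ in which every set comes after its proper subsets, and compare sequences lexicographically.

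We verify (i). For $|S|\geq2$ and $a\in S$, the set $\{g\colon a\in\Phi(S,g)\}$ is closed, since by \ref{e1} it is a projection of the compact set $\{(g,h)\colon g\equiv_S h,\ h(v)=a\}$. So every $g$ has a neighbourhood all of whose elements $g'$ satisfy $\Phi(S,g')\subseteq\Phi(S,g)$ for all non-empty $S$. If $\tau(g')\neq\tau(g)$, then at the first difference the entry of $\tau(g')$ is a proper subset of the entry of $\tau(g)$. Hence $\tau(g')\leq\tau(g)$ on this neighbourhood.

For (ii), let $S$ be the last entry of the longest common initial segment of $\tau(g)$ and $\tau(h)$. Since $\tau(f)$ lies between them, it begins with the same segment. So $g(v),f(v)\in S$, and we are done if $|S|=1$. Otherwise the next entries $\Phi(S,g)$ and $\Phi(S,h)$ exist and differ. By \ref{e1} this implies $g\not\equiv_S h$, which means that $S\times S\subseteq R(g,h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_acyclic}(ii)]
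Let $H_1,H_2,\dots$ be isomorphic images of $H$ that share $T$ and are otherwise disjoint, and let $v_m\in H_m$ correspond to $v$. For $n\geq1$ let $G_n$ be the completion of $\bigcup_{m>n}H_m$, formed with new vertices for each $n$.

For $g\in\Omega(G_n)$ and $m>n$, regard the restriction $g_m$ of $g$ to $H_m$ as an element of $\Omega(H)$. Put
\[
\tau_n(g)=\min_{m>n}\tau(g_m),
\]
and let $W_n(g)=g(v_m)$ for an index $m$ that attains this minimum. By Lemma~\ref{lem_trace}, the colour $W_n(g)$ depends only on $\tau_n(g)$.

We check that $W_n$ satisfies the assumptions of Lemma~\ref{lem_interpolation}. By Lemma~\ref{lem_trace}(i), each set $\{g\colon\tau_n(g)\leq\rho\}$ is open. So each set $\{g\colon\tau_n(g)=\rho\}$ is a difference of two open sets in a compact metrisable space, and hence a countable union of compact sets. The same then holds for each $W_n^{-1}(a)$.

Next, let $g,h\in\Omega(G_n)$. By symmetry we may assume that $\tau_n(g)\leq\tau_n(h)$. Choose $m,m'>n$ with $\tau(g_m)=\tau_n(g)$ and $\tau(h_{m'})=\tau_n(h)$. Then $\tau(g_m)\leq\tau(h_{m'})\leq\tau(h_m)$, and Lemma~\ref{lem_trace}(ii) gives
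\[
(W_n(g),W_n(h))=(g(v_m),h(v_{m'}))\in R(g_m,h_m)\subseteq R(g,h).
\]

Let $X_n\subseteq V(G_n)$ be the infinite set that Lemma~\ref{lem_interpolation} provides for $W_n$. Form $D$ from the union of all $H_n$ and all $G_n$ by adding, for every $n$, the edges from $v_n$ to all vertices of $X_n$. Then $D$ is countable. A completion creates no directed cycles, so any directed cycle in $D$ would pass through some $v_n$. But a directed path from $X_n$ can reach $v_m$ only if $m>n$. Hence $D$ is acyclic.

Suppose that $g$ is a $\frac1k$-majority colouring of $D$ with $k$ colours. By \ref{star}, we may name the colours so that $g(t_j)=j$ for all $j$. In $H_n$ and $G_n$, the vertices $v_m$ have no out-neighbours, and all other vertices have the same out-neighbours as in $D$. So $g$ restricts to elements of $\Omega(H_n)$ and $\Omega(G_n)$.

Let $\rho$ be the least value that $\tau(g_m)$ takes for infinitely many $m$. Choose $n$ with $\tau(g_n)=\rho$ so large that $\tau(g_m)\geq\rho$ for all $m>n$. Then $\tau_n(g)=\rho=\tau(g_n)$, and so $W_n(g)=g(v_n)$. By the choice of $X_n$, all but finitely many out-neighbours of $v_n$ have the colour $g(v_n)$. Thus $v_n$ is not happy, a contradiction.
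\end{proof}

\end{document}
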